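\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Stable pairs on $K3$ fibrations in higher degree over the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\wW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
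\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\hDT}{\widehat{\DT}}

\begin{document}

\begin{abstract}
Let $X$ be a projective Calabi-Yau 3-fold fibered in $K3$ surfaces with at most one node. We prove that its Donaldson-Thomas series in classes dominating the base are invariant under relative Fourier-Mukai transforms, after multiplication by an explicit infinite product and re-expansion. Let $\Lambda$ be the lattice polarizing the fibers. If $\Lambda$ contains a hyperbolic plane, or has rank one and $X$ has a 1-cycle of degree one over the base, then the stable pair series in each degree $d\ge 2$ over the base satisfies functional equations for an arithmetic subgroup of $O(\Lambda\oplus\langle 2-2d\rangle)$. In the first case the same series also counts two dimensional sheaves on surfaces meeting the fibers in curves of genus $d$.
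\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Relative T-duality predicts that a fibration on a Calabi-Yau 3-fold relates two counting theories: the stable pair invariants of Pandharipande-Thomas \cite{PT}, and the Donaldson-Thomas invariants of two dimensional sheaves \cite{Th,JS}. For $K3$ fibrations, Gholampour-Sheshmani-Toda \cite{GST}, extending \cite{To1}, proved such a relation for curves and sheaves contained in the fibers. Curve counting in fiber classes is also described by the Katz-Klemm-Vafa formula \cite{KKV}.

This paper treats the classes that dominate the base. In the dual heterotic string these are the non-perturbative ones. Two difficulties appear that are absent for fiber classes. The moduli space on the generic fiber has positive dimension and undergoes birational transformations as the stability condition varies. Moreover, the destabilizing objects have non-zero Euler pairings, so the wall-crossing formula is no longer a product. We show that the total effect of each such wall is a re-expansion of the generating series. What remains is an explicit product, and removing it leaves a series with a large group of symmetries.

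Throughout, $X$ is a smooth complex projective 3-fold with $K_X=0$ and $H^1(\oO_X)=0$, and
\[
\pi\colon X\to C=\mathbb{P}^1
\]
is a \emph{Lefschetz $K3$ fibration}: every fiber is a $K3$ surface with at most one node. We write $F$ for the fiber class and $\Lambda=\Pic(X)/\Z F$, with the intersection form of a fiber. Fiber curve classes lie in $\Lambda^\vee$. We denote by $J(r,\beta,s)$ the generalized DT invariant of sheaves on the fibers with Mukai vector $(r,\beta,s)$, as in \cite{GST}, and extend it by $J(-w)=J(w)$.

\subsection{Main result I: symmetries of stable pair series}
For $d\ge2$, set
\[
\PT_d=\sum_{F\cdot\beta=d}\ \sum_nP_{n,\beta}\,q^nt^\beta,
\qquad M_d=\Lambda\oplus\langle 2-2d\rangle .
\]
After division by a monomial, the exponents $(\beta,n)$ of $\PT_d$ lie in $\Lambda^\vee\oplus\Z=M_d^\vee$. Define $L_d$ by $\PT_d=\Pi_d\cdot L_d$, where
\begin{multline}\label{Pi}
\Pi_d=\exp\Bigg(\sum_{\beta>0}\bigg(\sum_{r\ge0,\,k>0}-\sum_{r<0,\,k<0}\bigg)\\
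(-1)^{k-1}k\,J\big(r,\beta,k+(d-1)r\big)\,q^{k+2(d-1)r}t^\beta\Bigg).
\end{multline}
Here $\beta$ runs through the fiber classes of positive degree.

For two formal sums $A,A'$ of monomials $x^w$ indexed by a lattice, we write $A\approx A'$ if
\[
P\cdot A=\pm x^aP\cdot A'
\]
for a monomial $x^a$ and a finite product $P$ of binomials $1\pm x^w$ with $w\ne0$. This is an equivalence relation. It says that $A$ and $A'$ are, up to a monomial, expansions of the same fraction in two regions.

\begin{theorem}\label{A}
Suppose that $\Lambda$ contains a hyperbolic plane $U$, or that $\Lambda$ has rank one and $X$ has a 1-cycle of degree one over $C$. Then for every $d\ge2$ there is a subgroup $G_d\subset O(M_d)$ of finite index such that
\[
g_*L_d\approx L_d\qquad\text{for all }g\in G_d .
\]
\end{theorem}

These symmetries mix the curve class with the Euler characteristic, so they relate curve counts of different genera. For the STU model, where $\Lambda=U$, the group $G_d$ contains the image of $\Gamma_0(d-1)$ and the Weyl reflection of $U$. For $\Lambda=\langle2m\rangle$ with $m(d-1)$ not a square, it contains a unit of infinite order of $\Q(\sqrt{m(d-1)})$. A numerical check is given in Subsection~\ref{example}.

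\subsection{Main result II: Fourier-Mukai invariance}
Let $v$ be the Mukai vector of the restriction to a fiber of an object of $D^b(X)$. We assume that $v^2>0$ and that the class of this restriction is primitive in the numerical $K$-group of $X$.

A Bridgeland stability condition $\sigma$ on the fibers determines a series $\DT_v(\sigma)$. It counts complexes on $X$ whose generic fiber is $\sigma$-stable of class $v$. In \eqref{norm} we multiply it by an explicit product in the invariants $J(w)$, and show that the result $\hDT_v$ is independent of $\sigma$ up to $\approx$. For $v=(1,0,1-d)$ it equals $L_d$.

A $C$-linear equivalence between Lefschetz $K3$ fibrations is called \emph{elementary} if it is a shift, an isomorphism followed by a line bundle twist, or takes all points to Gieseker stable sheaves of positive rank on fibers.

\begin{theorem}\label{B}
Let $\Phi\colon D^b(X')\to D^b(X)$ be a composition of elementary equivalences, and let $v=\Phi_*v'$. Then
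\[
\Phi_*\hDT_{v'}(X')\approx\hDT_v(X).
\]
\end{theorem}

There is no assumption on $\Lambda$ or on the rank of $v$.

\subsection{Main result III: two dimensional sheaves}
Let $N=\Z\oplus\Lambda\oplus\Z$ be the Mukai lattice.

\begin{theorem}\label{C}
Suppose that $\Lambda$ contains a hyperbolic plane. Let $v\in N$ satisfy $v^2=2d-2>0$ and $\langle v,N\rangle=\Z$. Then there is an isometry $g\colon M_d\to v^\perp$ such that
\[
\hDT_v\approx g_*\big(\PT_d/\Pi_d\big).
\]
\end{theorem}

For $v=(0,D,\chi)$ with $D$ effective, the series on the left is, up to the explicit product, a count of pure two dimensional sheaves on surfaces in the classes $D+jF$, $j\in\Z$ (Subsection~\ref{proofs}). Thus D4-D2-D0 invariants on these surfaces are stable pair invariants in a degree equal to the genus of $D|_F$. The theorem reduces higher rank invariants to stable pairs in the same way.

\subsection{Summary}
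In the triangle of \cite[\S1]{GST}, with vertices stable pairs, two dimensional sheaves and modular forms, our results extend the edge between the first two vertices to classes dominating the base. They fall short of the third vertex: we do not prove the S-duality conjecture for these classes. Theorem~\ref{A} gives the symmetries that a meromorphic modular form for $O(U\oplus M_d)$ would have at a cusp. We expect that $L_d$, times a further product of Borcherds type, is such a form.

The closest earlier results are the following. Oberdieck-Shen \cite{OS} proved the elliptic transformation law for elliptic fibrations, and Buelles-Moreira \cite{BuM} proved a Weyl symmetry along ruled divisors. On the STU model these correspond to one parabolic element and one reflection of $G_d$. Abelian 3-folds are treated in \cite{OPT}. The description of sheaves on a $K3$ fibration as sections of a relative moduli space is due to Thomas \cite{Th}, and its quasimap form to Nesterov \cite{Ne}, whose work covers products of a $K3$ surface and a curve. The idea of reading wall-crossing as re-expansion comes from \cite{BCR}. Section~\ref{sec:qs} adapts Langton's method, as developed for complexes in \cite{BLM}.

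\subsection{Notation and convention}
We write $[\,\cdot\,]$ for the indicator of a condition, and $\pP_\sigma(I)$ for the objects whose Harder-Narasimhan (HN) phases lie in $I$. A set of complexes is \emph{bounded} if it is contained in a family of finite type. In a Hall product the subobject is on the left.

\section{Stability conditions on the fibers}
\subsection{Mukai vectors}
The pairing on $N$ is $\langle(r,c,s),(r',c',s')\rangle=cc'-rs'-r's$. Let $K$ be the numerical $K$-group of $X$. Restriction to a fiber gives $v\colon K\to N$; let $\Gamma$ be its kernel. Writing $\mathrm{ch}\sqrt{\mathrm{td}_X}=(0,rF,\beta,s)$ embeds $\Gamma$ in $N^\vee=\Z\oplus\Lambda^\vee\oplus\Z$. For $w\in\Gamma$ we have
\begin{equation}\label{euler}
\chi(E,w)=-\langle v(E),w\rangle,\qquad [E(F)]-[E]=v(E).
\end{equation}
Let $\dD_0\subset D^b(X)$ be the category of \emph{vertical} objects, those supported on finitely many fibers. The Euler form vanishes on it.

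\begin{lem}\label{mukai}
Let $f\colon\widetilde S\to S$ be the minimal resolution of a fiber, and let $A,A'$ be pure sheaves of positive dimension on $S$. Then $Rf_*f^*A=A$ and $\Hom(f^*A,f^*A')=\Hom(A,A')$. Every simple pure vertical sheaf has class $w$ with $w^2\ge-2$.
\end{lem}

\begin{proof}
We have $Rf_*Lf^*A=A$, and the fibers of $f$ have dimension at most one. Hence $R^1f_*f^*A=0$, and $A\to f_*f^*A$ is onto with zero dimensional kernel. The kernel vanishes by purity. Adjunction gives the second claim.

A simple vertical sheaf $A$ lies scheme theoretically on one fiber. We may assume that it is not a point. Then $f^*A$ is simple, so its Mukai vector has square at least $-2$. Its orthogonal projection to $N_\Q$ is $w$, and the complement of $N$ in the algebraic Mukai lattice is negative definite.
\end{proof}

\subsection{Bridgeland stability}
Take $\sigma=B+i\omega\in\Lambda_\CC$ with $\omega$ relatively ample, and set $Z_\sigma(w)=\langle e^{B+i\omega},w\rangle$. For $w=(r,\beta,s)$, put $y=\Imm Z_\sigma(w)$, and let $\beta^\perp$ be the component of $\beta-rB$ orthogonal to $\omega$. If $r>0$, then
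\begin{equation}\label{re}
\Ree Z_\sigma(w)=\frac{w^2+|\beta^\perp|^2}{2r}-\frac{y^2}{2r\omega^2}+\frac{r\omega^2}{2}.
\end{equation}
Let $\tT$ be generated by vertical sheaves of dimension at most one and slope stable vertical sheaves with $y>0$. Let $\fF$ be generated by the slope stable ones with $y\le0$. Set $\vV_\sigma=\langle\fF[1],\tT\rangle$.

Let $\uU$ be the set of $\sigma$ such that $Z_\sigma(A)\notin\R_{\le0}$ for every slope stable two dimensional vertical sheaf $A$. It contains the region $\omega^2>2$ and is preserved by scaling $\omega$ upwards, so it is connected. We call $\sigma$ \emph{rational} if the positive plane spanned by the real and imaginary parts of $e^{B+i\omega}$ is rational.

\begin{prop}\label{stab}
\begin{enumerate}
\item The set $\uU$ is open, and $(Z_\sigma,\vV_\sigma)$ is a continuous family of stability conditions on $\dD_0$ with the support property.
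\item For rational $\sigma$, objects with bounded mass and phases form a bounded set, and HN types are constructible in families.
\item A stability condition with central charge $\langle e^{B+i\omega},-\rangle$, $\omega^2>0$, for which all points are stable of phase one, belongs to this family.
\item Fix $w$ with $r\ge0$ and $y>0$. For $\lambda\gg0$, the $(B+i\lambda\omega)$-(semi)stable objects of class $w$ in the heart are the $B$-twisted Gieseker (semi)stable sheaves.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The basic estimate.}
Locally uniformly on $\uU$, there are $c_1,c_2>0$ such that every slope stable two dimensional sheaf satisfies
\begin{equation}\label{est}
\Ree Z+\frac{y^2}{2r\omega^2}+c_1|y|\ \ge\ c_2\Big(r+\frac{|\beta^\perp|^2}{r}\Big).
\end{equation}
Indeed, \eqref{re} and Lemma~\ref{mukai} give this outside finitely many classes, and each remaining class has $y\ne0$ or $\Ree Z>0$. In particular $\uU$ is open. For rational $\sigma$, the HN property is proved as in \cite[Lemma~4.1]{GST}.

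Let $A\in\vV_\sigma$ be semistable, with $m=|Z(A)|$. Let $T\subset\hH^0(A)$ be the part of dimension at most one, and let $A_i$ be the slope stable factors of $\hH^{-1}(A)$ and $\hH^0(A)/T$. Then $\sum|y_i|+\omega\cdot[T]\le m$.

For any $a\ge0$, the factors with $|y_i|/r_i\le a$ form a subobject of $A$ and a quotient of $A$. Semistability shows that the sum of their $\Ree Z(A_i)$ is at most $2m$. Summation by parts with the weights $\psi_i=(1+|y_i|/r_i)^{-1}$ gives $\sum\psi_i\Ree Z(A_i)\le2m$. By \eqref{est},
\[
\sum\psi_i\big(r_i+|\beta_i^\perp|^2/r_i\big)=O(m).
\]
Now $r_i\le2\psi_ir_i+|y_i|$ and $|\beta_i^\perp|\le\psi_i|\beta_i^\perp|^2/r_i+r_i+|y_i|$. Hence $\sum(r_i+|\beta_i|)=O(m)$. This proves the support property, with a locally uniform constant.

\emph{Step 2. Proof of (2).}
If $m$ is bounded, the $(r_i,\beta_i)$ lie in a finite set. Each $\Ree Z(A_i)$ is bounded below and their sum is bounded above, so the $A_i$ form a bounded set. The class of $T$ is then bounded. Semistability bounds $\chi$ from above on subsheaves of $T$, so $T$ and $A$ are bounded.

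Conversely, mass is bounded on a bounded set, since its members are built from finitely many twists of the sheaves $\oO_{X_p}$ by boundedly many cones and summands. So in a family of finite type, instability is detected by subobjects in $\vV_\sigma$ taken from one bounded set. Chevalley's theorem gives constructibility.

\emph{Step 3. Proof of (3).}
We follow \cite[\S10]{Br2}. By Serre duality, a stable object of phase in $(0,1)$ has Tor amplitude in $[-2,0]$. Being vertical, it has $\hH^{-2}=0$ and $\hH^{-1}$ pure of dimension two. A stable object of phase one other than a point is likewise the shift by $[1]$ of a pure two dimensional sheaf.

So the heart is a tilt of the category of vertical sheaves. One dimensional sheaves lie in it with $\Imm Z>0$, hence $\omega$ is relatively ample. A slope stable sheaf lies on one side of the torsion pair. Objects of phase one have $r\le0$, so it lies on the torsion side exactly when $y>0$.

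\emph{Step 4. Proof of (1) and (4).}
By \cite{Br1} and Step~1, a rational $\sigma$ deforms over a ball in $\uU$ whose radius is locally bounded below. By (3), it suffices to show that points remain stable on this ball.

At a limit of stability conditions for which points are stable, take a stable factor $A$ of a point with $r\ge0$. For nearby members of the family, $A$ is stable and $\Imm Z(A)$ is small. By \eqref{est}, all slope stable factors of its cohomology sheaves have $\Ree Z>0$. Comparing phases and using $r\ge0$ shows that $A$ is zero dimensional. So the point is stable.

Part (4) is \cite[Proposition~14.2]{Br2}, whose proof uses only the inequality $w^2\ge-2$ for stable sheaves. For $r=0$ it follows from this consequence of \eqref{re}:
\begin{itemize}
\item[(LV)] On objects $A$ of the heart with $\omega\cdot(\beta-rB)$ bounded, the phases of $\hH^{-1}(A)[1]$ and $\hH^0(A)/T$, if non-zero, tend uniformly to $1$ and $0$ as $\lambda\to\infty$.\qedhere
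\end{itemize}
\end{proof}

\subsection{Vertical invariants}
We use Hall algebras of constructible families in the stack of complexes \cite{Li}, through two facts.

First, let $\sS$ be a class of objects in a heart, closed under sums and summands. Suppose that it is of finite type in each numerical class, and that each class has finitely many decompositions. Then $\log1_\sS$ is supported on virtual indecomposables \cite[III, \S8]{Jo}, \cite{BCR}.

Second, the Behrend function identities of \cite{JS} hold in the heart of any bounded t-structure on $D^b(X)$ \cite[\S2]{To2}. So the weighted Euler characteristic is a Lie algebra map from virtual indecomposables to the span of symbols $\lambda_\gamma$, with bracket
\begin{equation}\label{lie}
[\lambda_\gamma,\lambda_{\gamma'}]=(-1)^{\chi(\gamma,\gamma')}\chi(\gamma,\gamma')\lambda_{\gamma+\gamma'}
\end{equation}
\cite[Theorem~5.14]{JS}. We write the image of $\log1_\sS$ as $-\sum J_\sS(\gamma)\lambda_\gamma$.

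For $\sS=\pP_\sigma(\phi)\subset\dD_0$ all brackets vanish. So these invariants do not depend on $\sigma$, and by Proposition~\ref{stab}(4) they are the $J(w)$.

\begin{lem}\label{J}
\begin{enumerate}
\item If $J(w)\ne0$, then $w$ is a multiple of some $w_0\in\Gamma$ with $w_0^2\ge-2$.
\item If $w$ is primitive and $w^2<0$, there are integers $\Omega_j$, almost all zero, such that $J(mw)=\sum_{j|m}(j/m)^2\Omega_j$ for all $m\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a general twisted polarization, the stable factors of a semistable sheaf have proportional classes. So (1) follows from Lemma~\ref{mukai}.

For (2), $J(mw)$ is the Euler characteristic integral over $C$ of the contributions of single fibers. Fix a fiber $S$, and let $e$ be the exceptional class of $\widetilde S$, with $e=0$ if $S$ is smooth. Consider the finite length category generated by the stable sheaves on $S$ with classes in $\Z_{>0}w$.

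If $A$ is an object of it with scalar endomorphisms, the Mukai vector $a$ of $f^*A$ is a root in the negative definite space spanned by $w$ and the algebraic complement of $N$. Its projection $\bar a$ to $e^\perp$ has square $-2$ or $-3/2$. If $A,A'$ have no morphisms in either direction, Lemma~\ref{mukai} gives $\langle a,a'\rangle\ge0$. This excludes positively proportional $\bar a,\bar a'$, since then $\bar a=\bar a'$ and $\langle a,a'\rangle\le-1$. In particular, the category has finitely many simple objects.

Refine the stability by a general slope function on the Grothendieck group of this category. The invariants do not change, and each slope now has at most one stable object $A$. A non-split self-extension of $A$ on $S$ would have at most two independent endomorphisms. Its pullback would then have Mukai square at least $-4$, whereas $(2\bar a)^2\le-6$. Hence $\Ext^1_S(A,A)=0$ and $\dim\Ext_X^1(A,A)\le1$.

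So $A$ generates the category of nilpotent modules over $\CC[[z]]/(z^n)$, with $1\le n\le\infty$. Its invariant in dimension $m$ is a fixed integer divided by $m^2$ \cite{DM}. Finally, the class $jw$ of $A$ satisfies $j^2w^2\ge-2$, which bounds $j$.
\end{proof}

\section{Flat objects and boundedness}\label{sec:qs}
\subsection{Flat objects}
In the first two subsections $\sigma$ is rational, and we allow $X$ to be replaced by its pullback to a smooth projective curve $C'\to C$. The construction of $\sigma$ and the boundedness argument do not use smoothness of the total space.

Let $z$ be a local parameter at $p\in C'$. The objects of $\vV_\sigma$ killed by $z^m$ form the corresponding tilted heart on the thickened fiber $z^m=0$. This follows by adjunction, since $i^*i_*A$ is an extension of $A$ by $A[1]$. So the stability of a complex on a fiber is intrinsic to that fiber.

The same tilt defines $\sigma$ on the generic fiber. For a complex $E$, let $E_\eta$ be its generic fiber and $E_p\in\dD_0$ its derived fiber at $p$. The geometric generic fiber of $E$ is abstractly isomorphic to a very general closed one. By constructibility, $E_\eta$ is semistable if and only if almost all $E_p$ are.

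Let $\wW=\pP_\sigma(a,a+1]\subset\dD_0$. We call $E$ \emph{$\wW$-flat} if $E_p\in\wW$ for all $p$, and then call it a \emph{flat model} of $E_\eta$. Any map between $E$ and an object supported over $p$ factors through $E/z^m$ or its shift, for $m\gg0$. So for flat $E$,
\begin{equation}\label{hom}
\Hom(\wW[j],E)=0=\Hom(E,\wW[-1-j])\qquad(j\ge0).
\end{equation}
It follows that there are no negative Ext groups between flat objects. If $Q\in\wW$ is a quotient of $E/z^m$, the long exact sequence of fibers shows that the cocone of $E\to Q$ is flat.

\begin{lem}\label{heart}
Suppose that every object of the heart on the generic fiber has a $\wW$-flat model. Then $\wW$ and the flat objects generate the heart $\aA$ of a bounded t-structure. Each object of $\aA$ has a unique subobject in $\wW$ with flat quotient.
\end{lem}

\begin{proof}
We filter an object $G$ by shifts of the generators, using induction on its generic cohomology. After a twist, the lowest generic cohomology gives a map $E[n]\to G$ with $E$ flat. Filter the cone. Its factors in $\aA[m]$ with $m>n$ are vertical, and by \eqref{hom} they can be moved in front of $E[n]$. This proves the first claim.

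An object of $\aA$ is thus an extension of some $V\in\wW$ by a flat $E$. The extension class is a map $V\to E(D)/E$, where $D$ is a large sum of fibers. Its kernel is the required subobject. The quotient is flat, being the kernel of a surjection from $E(D)$ to an object of $\wW$.
\end{proof}

In particular, a subobject of the generic fiber of a flat $E$ has a unique flat model in $E$ with flat quotient. We call such models \emph{saturated}.

The hypothesis of the lemma holds for $\wW=\vV_\sigma$, by Langton's theorem for sheaves \cite[\S2.B]{HL}. For general $\wW$ it follows from the next lemma.

\subsection{Semistable models}
Given the phase $\phi$ of a class, put
\[
\kappa=\Ree(e^{-i\pi\phi}Z_\sigma),\qquad
\ell=\Imm(e^{-i\pi\phi}Z_\sigma),\qquad
\wW_\sigma=\pP_\sigma(\phi-\tfrac12,\phi+\tfrac12].
\]
Both functions have discrete image on $\Gamma$, as $\sigma$ is rational. Extend $-\ell$ and $\kappa$ to linear functions $h$ and $\deg$ on $K$ with discrete image. Over $C'$, they are evaluated after pushing forward to $X$. A \emph{twist} will now mean a twist by a line bundle from the base.

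\begin{lem}\label{langton}
Let $S$ be a semistable object of phase $\phi$ on the generic fiber.
\begin{enumerate}
\item $S$ has a model all of whose fibers are semistable.
\item If $S$ is geometrically stable, its $\wW_\sigma$-flat models with $h\le c$ are bounded up to twist, for every $c$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\phi\in(0,1]$. Let $E$ be a $\vV_\sigma$-flat model and $Q$ a quotient of $E$ supported over $p$. The objects $Q_j=z^jQ/z^{j+1}Q$ are successive quotients of $E_p$. If $Q_j$ and $Q_{j+m-1}$ have the same class, the maps between them are isomorphisms. Then $z^jQ/z^{j+m}Q$ is a quotient of $E/z^m$ which is flat over $\CC[z]/(z^m)$.

Membership of the tilted heart is an open condition \cite[Appendix]{AB}. So flat quotients of $E$ form an algebraic space locally of finite type over the base \cite[\S11]{BLM}. On a quasi-compact open subspace with empty generic fiber, $z$ is nilpotent. We conclude:
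\begin{itemize}
\item[$(*)$] Fix a bounded set of quotients of $E_p$ whose classes do not occur for quotients of the geometric generic fiber. Then the number of $j$ with $Q_j$ in this set is bounded independently of $Q$.
\end{itemize}

(1) Only finitely many fibers of $E$ are unstable. At such a fiber, the quotients with $\ell<0$ have bounded mass, so $(*)$ applies to them. Hence $h(\ker(E\to Q))=h(E)+\sum\ell(Q_j)$ is bounded below. A kernel attaining the minimum has semistable fiber at $p$.

(2) Let $E$ be a model as in (1), and $E'$ a $\wW_\sigma$-flat model. Twist $E'$ so that $E'\subset E$ and $E'\not\subset E(-X_p)$ for all $p$. Put $Q=E/E'$. At each $p$, the $Q_j$ are proper quotients of $E_p$, with phases in $[\phi,\phi+\frac12]$. Their values of $\ell$ are non-negative and add up to $h(E')-h(E)$.

So boundedly many have $\ell>0$, and these have bounded mass. A non-zero $Q_j$ with $\ell=0$ lies in $\pP_\sigma(\phi)$. It can only occur at one of the finitely many strictly semistable fibers, and $(*)$ bounds the number of these. Thus $Q$ is bounded.
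\end{proof}

\subsection{The generating series}
We return to $X$ and fix $v\in v(K)$, primitive in $\Gamma$, with $v^2>0$. From now on $\phi=\phi_\sigma$ is the phase of $v$, chosen continuously along paths, and we write $\kappa_\sigma,\ell_\sigma,h_\sigma$.

By the support property, there is a locally finite set of \emph{walls} in $\uU$. They are the loci where $v$ has the same phase as another semistable class of smaller mass. Rational points are dense in each wall. Off the walls, semistable objects of class $v$ are stable.

\begin{defi}
Let $\sigma$ be rational and off the walls, and let $\tau$ be rational and close to $\sigma$. We denote by $\qQ(\sigma,\tau)$ the set of $\wW_\tau$-flat objects whose generic fiber is $\sigma$-stable of class $v$.
\end{defi}

These objects are simple. We call a set of objects \emph{$\ell$-finite} if for every $c$ its part with $h\le c$ is constructible and bounded up to twist.

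\begin{prop}\label{finite}
The set $\qQ(\sigma,\sigma)$ is $\ell_\sigma$-finite.
\end{prop}

\begin{proof}
By the proof of Lemma~\ref{langton}(2), a model with stable fibers is unique up to twist. Any other flat model is obtained from it by a modification whose mass is bounded in terms of the increase of $h$. So it suffices to treat models with stable fibers.

Choose an open substack $\mathfrak U$ of finite type in the relative stack of complexes on $X/C$, consisting of objects of $\vV_\sigma$ up to shift, and containing all stable objects of class $v$. Remove the closure of the unstable locus of its generic fiber. This removes no stable object, since along a curve in $\mathfrak U$ the saturation of a destabilizing subobject destabilizes every fiber.

The moduli space $M$ of stable objects of class $v$ on the generic fiber is projective, and $\ell_\sigma$ defines an ample determinant line bundle on it \cite[Theorem~1.3]{BM}. This line bundle is defined on all of $\mathfrak U$. Its degree on a section $E$ is a positive multiple of $h(E)$ plus a constant. Sections of a very ample power extend to $\mathfrak U$ after a fixed twist. So $h(E)\le c$ bounds the height of the point $E_\eta\in M(\CC(C))$.

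Points of bounded height are parametrized by a variety. By Tsen's theorem and Lemma~\ref{langton}(1), each has a stable model. Stable models lie in countably many constructible families of finite type. A complex variety covered by countably many constructible sets is covered by finitely many of them, so the result follows.
\end{proof}

For an $\ell$-finite set $\qQ$ of this kind, let $\DT(\gamma)$ be the Euler characteristic of its objects of class $\gamma$, weighted by the Behrend function of the moduli space of simple complexes. It is invariant under twists. Fix $\gamma_0$ with $v(\gamma_0)=v$, and set
\[
\DT(\qQ)=\sum_{\gamma\bmod\Z v}\DT(\gamma)\,x^{\gamma_0-\gamma}\ \in R_\ell .
\]
Here $R_\ell$ is the ring of series with exponents in $\Gamma/\Z v$ having finitely many terms in each half space $\ell\le c$. It is an integral domain. Hence two series in the same $R_\ell$ related by $\approx$ agree up to a signed monomial. We put $\DT_v(\sigma)=\DT(\qQ(\sigma,\sigma))$.

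\subsection{Boundedness on a wall}\label{wall}
Let $\tau$ be rational, possibly on a wall, and form $h,\deg,\kappa$ for $\tau$. Fix finitely many simple objects of $\pP_\tau(\phi_\tau)$ on the generic fiber. Let $\mathcal C$ be the category of $\wW_\tau$-flat objects whose generic fiber is an iterated extension of these. For a linear function $\theta$ on $N_\R$ and $\delta\ge0$, set
\[
\mu_\delta(E)=\frac{\deg E+\delta\,\theta(v(E))}{\kappa(v(E))}.
\]
Then $\mu_\delta(E(F))=\mu_\delta(E)+1$. We define $\mu_\delta$-semistability using saturated subobjects in $\mathcal C$. Since $\deg\ge0$ on $\wW_\tau$, intersecting with a generic Jordan-H\"older filtration bounds the degrees of subobjects from above. So HN filtrations exist and are unique, as for vector bundles on a curve.

\begin{prop}\label{delta}
Fix the generic Jordan-H\"older multiplicities and upper bounds for $h$ and $\delta$. Then the $\mu_\delta$-semistable objects of $\mathcal C$ are bounded up to twist.
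\end{prop}

\begin{proof}
Pass to a Galois cover $C'\to C$ over which the generic Jordan-H\"older factors are geometrically stable. Semistability is preserved, by uniqueness of the HN filtration. An object is a summand of the pushforward of its pullback, so we may work over $C'$.

Filter $E$ with flat factors $E_1,\dots,E_n$ that are generically stable. Choose the filtration so that $(\mu_0(E_1),\mu_0(E_2),\dots)$ is lexicographically maximal. By Lemma~\ref{langton}(2), each $h(E_i)$ is bounded below, and hence also above. So $E_i=E_i'\otimes\mathcal L_i$, where $E_i'$ lies in a bounded set and $\mathcal L_i$ is a line bundle of degree $k_i=\mu_0(E_i)+O(1)$.

Let $G$ be the subquotient with factors $E_i,E_{i+1}$. On $C'$ we have an exact sequence
\[
0\to\hH om_\pi(E'_{i+1},E_i)\to\hH om_\pi(E'_{i+1},G)\to\mathcal L_{i+1}
\to\mathcal Ext^1_\pi(E'_{i+1},E_i')\otimes\mathcal L_i .
\]
The first term is zero or a line bundle of degree $k_i+O(1)$. If $k_{i+1}-k_i$ is large, the last map lands in the torsion, which has bounded length. The second term then contains a line bundle of degree at least $(k_i+k_{i+1})/2-O(1)$. This gives a generically stable subobject of $G$ of slope larger than $\mu_0(E_i)$, contrary to maximality.

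Thus $k_{i+1}\le k_i+O(1)$. Semistability gives $k_1\le\mu_0(E)+O(1)$. Since $\mu_0(E)$ is a weighted average of the $\mu_0(E_i)$, all $k_i-\mu_0(E)$ are bounded.
\end{proof}

\section{Wall-crossing formulas}
\subsection{Changing the heart}
For $w\in\Gamma$, put
\[
f(w)=(-1)^{\langle v,w\rangle}\langle v,w\rangle\,J(w)\,x^w,
\]
and define $f_\sS$ in the same way from $J_\sS$.

\begin{lem}\label{tilt}
Let $\sS\subset\wW$ be a torsion class and $\wW'=\langle\sS^\perp,\sS[-1]\rangle$, with both hearts satisfying Lemma~\ref{heart}. Fix a set of geometrically stable objects of class $v$ on the generic fiber, lying in both hearts. Let $\qQ,\qQ'$ be their flat models for $\wW,\wW'$. Then
\begin{equation}\label{hall}
1_{\sS[-1]}*1_{\qQ'}=1_\qQ*1_{\sS[-1]}.
\end{equation}
Suppose that $\ell$ is positive on $\sS\setminus\{0\}$, with bounded constructible sublevel sets. Then $\qQ$ is $\ell$-finite if and only if $\qQ'$ is, and
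\begin{equation}\label{prod}
\DT(\qQ)=\exp\Big(\sum_wf_\sS(w)\Big)\DT(\qQ').
\end{equation}
\end{lem}

\begin{proof}
Consider the objects $G$ with generic fiber in the given set and
\[
\Hom(\wW[j],G)=0=\Hom(G,\wW'[-1-j])\qquad(j\ge0).
\]
By \eqref{hom}, they include all extensions on both sides of \eqref{hall}.

By Lemma~\ref{heart} for $\wW$, such a $G$ has a unique filtration whose factors are a vertical object in degrees $\le0$, a flat object, and a vertical object in degrees $>0$. The first condition kills the first factor. The second puts the last factor in $\sS[-1]$. Using $\wW'$ instead, the last factor vanishes and the first lies in $\sS[-1]$. This proves \eqref{hall}.

So every object of one set is an extension involving an object of the other set and some $A[-1]$ with $A\in\sS$. As $h(A[-1])=\ell(A)$, finiteness passes from one to the other. Integrating $1_\qQ=\exp(\operatorname{ad}\log1_{\sS[-1]})1_{\qQ'}$ with \eqref{euler} and \eqref{lie} gives \eqref{prod}.
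\end{proof}

\begin{prop}\label{vertical}
For $\tau$ within a locally uniform distance of $\sigma$, the set $\qQ(\sigma,\tau)$ is $\ell_\sigma$-finite, and
\[
\DT(\qQ(\sigma,\tau))=\DT_v(\sigma)\cdot
\exp\sum_{\ell_\sigma(w)>0}\big([\kappa_\tau(w)\ge0]-[\kappa_\sigma(w)\ge0]\big)f(w).
\]
\end{prop}

\begin{proof}
Both $\wW_\tau$ and $\wW_\sigma$ are tilts of $\pP_\tau(\phi_\tau-\frac14,\phi_\tau+\frac34]$. The torsion classes are
\[
\pP_\tau(\phi_\tau+\tfrac12,\phi_\tau+\tfrac34]
\quad\text{and}\quad
\sS=\pP_\tau(\le\phi_\tau+\tfrac34)\cap\pP_\sigma(>\phi_\sigma+\tfrac12).
\]
On both, $\ell_\sigma$ is comparable to the mass. So Lemma~\ref{tilt} applies to each.

It remains to compute $J_\sS$. The category $\pP_\tau(\phi_\tau+\frac14,\phi_\tau+\frac34]$ has a torsion pair $(\sS,\sS')$. All brackets vanish, so $J=J_\sS+J_{\sS'}$ on this sector. The first term is supported on $\kappa_\sigma<0$ and the second on $\kappa_\sigma\ge0$. Hence $J_\sS=[\kappa_\sigma<0]J$, and the formula follows.
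\end{proof}

\subsection{Changing the stability of the generic fiber}
The following is the main step.

\begin{thm}\label{horizontal}
Let $\tau$ be rational, and let $\sigma_+,\sigma_-$ be rational, off the walls and sufficiently close to $\tau$. Let $u$ run through the finitely many classes for which $u$ and $v-u$ are non-zero classes in $\pP_\tau(\phi_\tau)$. Then
\begin{equation}\label{kill}
\prod_u(1-x^{2u})\cdot\Big(\DT(\qQ(\sigma_+,\tau))-\DT(\qQ(\sigma_-,\tau))\Big)=0 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. Fixing the generic fiber.}
Each coefficient of \eqref{kill} is the integral of a constructible function on a space of finite type. Having the same generic Jordan-H\"older factors in $\pP_\tau(\phi_\tau)$ is a constructible equivalence relation on this space, so it has a constructible quotient. It therefore suffices to prove \eqref{kill} on each equivalence class.

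We fix these factors and work in the category $\mathcal C$ of Subsection~\ref{wall}. We grade it by the numerical class together with the generic multiplicities. Take $\theta=\ell_{\sigma_\pm}$. Then $\theta(v)=0$ and $\theta(u)\ne0$ for all $u$. A generic fiber is $\sigma_\pm$-stable if and only if $\theta<0$ on its proper non-zero subobjects in $\pP_\tau(\phi_\tau)$.

\emph{Step 2. A formula in the Hall algebra.}
Let $1^\delta_\gamma$ be the element given by the $\mu_\delta$-semistable objects of class $\gamma$. The function $h$ is additive, and it is bounded below on objects with bounded multiplicities. So Proposition~\ref{delta} shows that only finitely many decompositions of a given $\gamma$ occur as $\delta$ varies in a bounded interval. Joyce's formula \cite[IV, \S5]{Jo} gives
\begin{equation}\label{joyce}
1^\delta_\gamma=\sum_{\gamma_1+\dots+\gamma_n=\gamma}\ \prod_{i=1}^{n-1}
\big([\mu_i>\mu_{i+1}]-[e_i+\delta\theta(u_i)>0]\big)\;1^0_{\gamma_1}*\dots*1^0_{\gamma_n}.
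\end{equation}
Here $\mu_i=\mu_0(\gamma_i)$, $v_i=v(\gamma_i)$, $u_i=v_1+\dots+v_i$, and
\[
e_i=\sum_{j\le i}\kappa(v_j)\big(\mu_j-\mu_0(\gamma)\big).
\]

The $\gamma_i$ that occur belong to finitely many orbits under twisting, independently of $\delta$. Extend $\theta$ linearly from $\Gamma$ to $K$. By \eqref{euler},
\[
\sum_{i<n}(\mu_i-\mu_{i+1})\theta(u_i)=\sum_i\mu_i\theta(v_i)=\theta(\gamma)+O(1).
\]
In a non-zero term of \eqref{joyce} we have $(\mu_i-\mu_{i+1})(e_i+\delta\theta(u_i))\le0$ for all $i$. Adding these inequalities gives
\[
\sum_i\kappa(v_i)\big(\mu_i-\mu_0(\gamma)\big)^2=O(\delta),
\]
so $e_i=O(\sqrt\delta)$. For large $\delta$, the coefficient of such a term is therefore
\begin{equation}\label{S}
\prod_{i=1}^{n-1}\big([\mu_i>\mu_{i+1}]-[\theta(u_i)>0]\big).
\end{equation}

Conversely, if \eqref{S} is non-zero, then the numbers $(\mu_i-\mu_{i+1})\theta(u_i)$ are non-positive with bounded sum. So there are finitely many such terms. Hence $1_\gamma^\delta$ is independent of $\delta\gg0$ and is given by the coefficients \eqref{S}. An object is $\mu_\delta$-semistable for all large $\delta$ exactly when it lies in $\qQ(\sigma_\pm,\tau)$.

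\emph{Step 3. Passing to a quantum torus.}
Rewritten in the logarithms of the $1^0$, this formula is a universal Lie polynomial \cite[IV, \S5]{Jo}. So it can be integrated.

To evaluate it, use the algebra over $\Q(\xi)$ with $b_\gamma b_{\gamma'}=\xi^{\chi(\gamma,\gamma')}b_{\gamma+\gamma'}$. The commutators of the elements $b_\gamma/(\xi^{-1}-\xi)$ specialize to \eqref{lie} at $\xi=-1$. Let $J^0$ be the invariants of $\mu_0$-semistable objects. For each slope $\mu$, define $c(\gamma)\in\Q(\xi)$ by
\[
\exp\Big(-\sum_{\mu_0(\gamma)=\mu}\frac{J^0(\gamma)\,b_\gamma}{\xi^{-1}-\xi}\Big)
=1+\sum_{\mu_0(\gamma)=\mu}c(\gamma)\,b_\gamma .
\]
The $c(\gamma)$ are invariant under twisting and do not depend on the sign $\pm$. The invariant of $\qQ(\sigma_\pm,\tau)$ in class $\gamma$ is the value at $\xi=-1$ of
\begin{equation}\label{quantum}
(\xi-\xi^{-1})\sum\ \prod_{i<n}\big([\mu_i>\mu_{i+1}]-[\theta(u_i)>0]\big)\
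\xi^{\sum_{i<j}\chi(\gamma_i,\gamma_j)}\prod_ic(\gamma_i).
\end{equation}

\emph{Step 4. Summing over twists.}
Form the generating series of \eqref{quantum}. Fix an ordered tuple of twist orbits; finitely many tuples contribute to each value of $h$. Take representatives with slopes in $[0,1)$, and twist the $i$-th one by $\oO(k_iF)$. Modulo a common twist, the integers $a_i=k_i-k_{i+1}$ are free coordinates.

The $i$-th factor of \eqref{S} depends only on $a_i$. Increasing $a_i$ by one twists the first $i$ classes. By \eqref{euler}, this multiplies the rest of the summand by
\[
z_{u_i}=\xi^{\langle u_i,v-u_i\rangle}x^{-u_i}.
\]
So, up to a factor independent of $\pm$, the tuple contributes
\[
\prod_{i<n}\ \sum_{a\in\Z}\big([a\ge m_i]-[\theta(u_i)>0]\big)z_{u_i}^a,
\]
with $m_i\in\{0,1\}$ also independent of $\pm$. Multiplying the $i$-th sum by $1-z_{u_i}$ gives $z_{u_i}^{m_i}$, whatever the sign of $\theta(u_i)$.

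The $u_i$ are distinct. Hence $\prod_u(1-z_u)$ annihilates the difference of the two series. Setting $\xi=-1$ gives \eqref{kill}.
\end{proof}

\subsection{The normalized series}
Consider the classes $w$ with $J(w)\ne0$ and $\langle v,w\rangle\kappa_\sigma(w)\le0$. Identify linear functions with vectors by the Mukai pairing. The space $\ell_\sigma^\perp$ is Lorentzian, and $v$ and $\kappa_\sigma$ lie in the same component of its positive cone. So $w$ is orthogonal to a vector on the segment joining them.

These vectors span with $\ell_\sigma$ a compact family of positive planes. Writing $w=mw_0$ as in Lemma~\ref{J}(1), we get
\begin{equation}\label{wedge}
\|w_0\|\le c\,\big(|\ell_\sigma(w_0)|+1\big),
\end{equation}
locally uniformly in $\sigma$. In particular, $\ell_\sigma$ vanishes on only finitely many of these rays, and they have $w^2<0$. We call a rational $\sigma$ \emph{general} if it is off the walls and $\ell_\sigma$ vanishes on none of them. For general $\sigma$, define
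\begin{equation}\label{norm}
\hDT_v(\sigma)=\DT_v(\sigma)\cdot
\exp\sum_{\ell_\sigma(w)>0}\big([\langle v,w\rangle>0]-[\kappa_\sigma(w)\ge0]\big)f(w).
\end{equation}
By \eqref{wedge}, this lies in $R_{\ell_\sigma}$.

\begin{thm}\label{indep}
We have $\hDT_v(\sigma)\approx\hDT_v(\sigma')$ for all general $\sigma,\sigma'\in\uU$.
\end{thm}

\begin{proof}
Join $\sigma$ and $\sigma'$ by a path crossing the walls at rational points, and subdivide it. We may then assume that $\sigma,\sigma'$ are close to a rational $\tau$, and that either they lie in one chamber or Theorem~\ref{horizontal} applies. In both cases there is a product $P$ of binomials with
\[
P\cdot\DT(\qQ(\sigma,\tau))=P\cdot\DT(\qQ(\sigma',\tau))\ \in\ R_{\ell_\sigma}\cap R_{\ell_{\sigma'}} .
\]
By Proposition~\ref{vertical},
\begin{equation}\label{normtau}
\hDT_v(\sigma)=\DT(\qQ(\sigma,\tau))\cdot\exp\sum_{\ell_\sigma(w)>0}\epsilon(w)f(w),
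\end{equation}
where $\epsilon(w)=[\langle v,w\rangle>0]-[\kappa_\tau(w)\ge0]$. The same holds for $\sigma'$.

By \eqref{wedge}, the two exponentials have a common factor in $R_{\ell_\sigma}\cap R_{\ell_{\sigma'}}$. The remaining factors come from finitely many rays with $w^2<0$ on which $\ell$ changes sign. On these rays $\kappa_\tau\ne0$ by the support property, so $\epsilon(-w)=-\epsilon(w)$ whenever $f(w)\ne0$.

By Lemma~\ref{J}(2), such a ray contributes finitely many factors
\[
\big(1-(-1)^{\langle v,w\rangle}x^{w}\big)^{m},\qquad m\in\Z,
\]
on one side. On the other side it contributes the same factors with $x^{-w}$ in place of $x^w$. These rational functions agree up to a signed monomial. Clearing denominators proves the theorem.
\end{proof}

\section{Fourier-Mukai transforms and stable pairs}
\subsection{Proof of Theorem~\ref{B}}
We may assume that $\Phi$ is elementary. By Theorem~\ref{indep}, it suffices to find general $\sigma\in\uU$ and $\sigma'\in\uU'$ that correspond under $\Phi$, up to rotation and scaling. Then $\Phi$ identifies the sets $\qQ$, their Behrend functions and the invariants $J$. It is an isometry by \eqref{euler}, so it identifies the series \eqref{norm}.

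For shifts and line bundle twists this is clear. Otherwise, Proposition~\ref{stab}(4) gives an open set of $\sigma$ for which all $\Phi(\oO_x)$ are stable. Choose a general one. Rotate and scale $\Phi^{-1}\sigma$ so that points have central charge $-1$ and phase one. Its central charge is then $\langle e^{B'+i\omega'},-\rangle$ with $\omega'^2>0$. By Proposition~\ref{stab}(3), it belongs to $\uU'$.\qed

\subsection{The stable pair chamber}
Let $v=(1,0,1-d)$ with $d\ge2$. Then $v^\perp\cong M_d$. Every twist orbit has a unique member with $c_1=0$. For $w=(r,\beta,s)$, put $k=-\langle v,w\rangle=s-(d-1)r$. Since $w-rv=(0,\beta,s+(d-1)r)$, we have
\[
x^w=q^{k+2(d-1)r}t^\beta,\qquad f(w)=(-1)^{k-1}kJ(w)x^w .
\]

\begin{prop}\label{pt}
For a suitable general $\sigma$, we have $\hDT_v(\sigma)=L_d$.
\end{prop}

\begin{proof}
Fix a rational ample $\omega$, and let $\tau_\lambda=i\lambda\omega$ with $\lambda$ rational and $\lambda^2\omega^2>2d$. Here $v$ has phase zero. Take $\sigma$ general and very close to $-\varepsilon\omega+i\lambda\omega$, for small $\varepsilon>0$. The stable objects on the generic fiber are then the ideal sheaves of colength $d$ (cf.~\cite{BM}).

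In \eqref{normtau} we have $\kappa_{\tau_\lambda}(w)=r\lambda^2\omega^2/2-s$. So the non-zero terms are of two kinds:
\begin{align*}
\epsilon=-1:&\quad r>0,\ \ k>0,\ \ \kappa_{\tau_\lambda}\ge0;\\
\epsilon=+1:&\quad r<0,\ \ k<0,\ \ \kappa_{\tau_\lambda}<0.
\end{align*}
In both cases $s/r>1$, so Lemma~\ref{J}(1) gives $\beta^2>0$. The condition $\ell_\sigma(w)>0$ thus means $\beta>0$. In particular, \eqref{normtau} shows that $\hDT_v(\sigma)$ does not depend on $\lambda$, and we may let $\lambda\to\infty$.

Let $\sS_\infty$ be generated by points and by semistable one dimensional vertical sheaves with $\chi>0$. Let $\wW_\infty=\langle\sS_\infty^\perp,\sS_\infty[-1]\rangle$ be the corresponding tilt of vertical sheaves. By (LV), the following holds for objects with $\omega\cdot\beta\le c$, once $\lambda\ge\lambda(c)$: those in $\pP_{\tau_\lambda}(0,\frac12]$ are sheaves, and those in $\pP_{\tau_\lambda}(\frac12,1]$ have $\hH^0$ of dimension at most one. So in degree at most $c$, this torsion pair in $\vV_{\tau_\lambda}$ is the one defining $\wW_\infty$.

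It follows that a given model of an ideal sheaf is $\wW_\infty$-flat if and only if it is $\wW_{\tau_\lambda}$-flat for all large $\lambda$. The convergence is uniform in bounded degree. Indeed, by \eqref{hall}, the minimal degree in $\qQ(\sigma,\tau_\lambda)$ is independent of $\lambda$. For large nearby values of $\lambda$, the two torsion classes in the proof of Proposition~\ref{vertical} agree in degree at most $c$. So \eqref{hall} shows that these sets stabilize in bounded degree. Writing $Y_\infty$ for the series of $\wW_\infty$-flat models, we obtain
\[
\hDT_v(\sigma)=Y_\infty\cdot\exp\sum_{\beta>0}\Big(\sum_{r<0,\,k<0}-\sum_{r>0,\,k>0}\Big)f(w).
\]

For the standard heart, the flat models with $c_1=0$ are the ideal sheaves of curves of degree $d$ over $C$. Apply \eqref{hall} with $\sS_\infty$. Each class has finitely many decompositions, because $\chi$ is bounded below in each curve class. So the rank one DT series in degree $d$ is
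\[
Y_\infty\cdot\exp\sum_{\beta\ge0,\,k>0}f(0,\beta,k).
\]
The factor with $\beta=0$ is the degree zero series, and dividing by it gives $\PT_d$ \cite{Br3}. Comparison with \eqref{Pi} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{A} and~\ref{C}}\label{proofs}
Let $G\subset O(N)$ be the group induced by compositions of elementary autoequivalences. We use the theorem of Bridgeland-Maciocia \cite{BMa}: a three dimensional fine relative moduli space of stable sheaves on $X/C$ is a smooth Calabi-Yau 3-fold, and its universal sheaf gives an equivalence.

\emph{The case $U\subset\Lambda$.}
Here $v(K)=N$. The ideal sheaves of points on fibers give an elementary autoequivalence, acting up to sign as the reflection in $(1,0,1)$. Line bundle twists and their conjugates by this reflection generate the Eichler group of $N=U\oplus\Lambda$.

By \cite[Proposition~3.3]{GHS}, this group is normal in $O(N)$, and it is transitive on vectors $v$ of given square with $\langle v,N\rangle=\Z$. Together with Theorem~\ref{B} and Proposition~\ref{pt}, transitivity proves Theorem~\ref{C}.

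If $\Lambda$ has rank at least three, the Eichler group has finite index by the normal subgroup theorem of Margulis. If $\Lambda=U$, identify $N$ with the integral $2\times2$ matrices. The group is then the image of $SL_2(\Z)\times SL_2(\Z)$, and the stabilizer of $(1,0,1-d)$ is $\Gamma_0(d-1)$. All roots are conjugate under it, so $G$ also contains the Weyl reflection of $\Lambda$.

\emph{The case where $\Lambda$ has rank one.}
Again $v(K)=N$. Let $g\in O(N)$ act trivially on $N^\vee/N$ and preserve the orientation of positive planes. Such elements form a subgroup of finite index. We show that $g\in G$.

If $g$ fixes $(0,0,1)$ up to sign, it is induced by a line bundle and a shift. Otherwise one of $\pm g(0,0,1)$ has positive rank. Its relative moduli space $X'$ is fine, and gives $\Phi\colon D^b(X')\to D^b(X)$.

Extend $g$ by the identity on $N^\perp$ to the cohomology of the smooth fibers. Then $\pm g^{-1}\Phi_*$ fixes the point class. It therefore induces a monodromy invariant Hodge isometry on $H^2$, which preserves the ample ray. By the Torelli theorem, $X'$ and $X$ are birational over $C$. Both are Calabi-Yau of relative Picard number one, so they are isomorphic over $C$. Then $\Phi_*$ and $g$ differ by a sign and a line bundle twist.

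In both cases $G$ has finite index in $O(N)$. So the stabilizer of $(1,0,1-d)$ in $G$ gives a subgroup $G_d$ of finite index in $O(M_d)$. Theorem~\ref{B} and Proposition~\ref{pt} now prove Theorem~\ref{A}.\qed

\medskip
We describe the objects counted for $v=(0,D,\chi)$, with $D$ effective and $\chi\ne0$. Take $\omega$ general, $b=\chi/(\omega\cdot D)$, and $\tau=b\omega+i\lambda\omega$ with $\lambda\gg0$. Then $\phi_\tau=\frac12$, so $\wW_\tau=\langle\fF[1],\tT\rangle$.

The cohomology sequence of $E_p$ shows that $\qQ(\sigma,\tau)$ consists of the pure two dimensional sheaves $E$ satisfying the following conditions, where the slope of a vertical sheaf is $\omega\cdot\beta/(r\omega^2)$:
\begin{itemize}
\item the generic fiber of $E$ is a stable sheaf of class $v$;
\item every vertical subsheaf has slope at most $b$;
\item every vertical quotient has slope greater than $b$.
\end{itemize}
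Their generating series is related to $\hDT_v$ by \eqref{normtau}.

\subsection{An example}\label{example}
The following check is not used in the proofs. Let $X\subset\mathbb P^4\times\mathbb P^1$ be a general complete intersection of bidegrees $(4,0)$ and $(1,2)$, so $\Lambda=\langle4\rangle$. Write $n^g_{b,d}$ for its Gopakumar-Vafa invariants, where $b$ is the degree in $\mathbb P^4$. The relevant values predicted by mirror symmetry (cf.~\cite{HK}) are
\[
n^0_{0,1}=4,\quad n^0_{1,1}=640,\quad n^1_{3,2}=2560,\quad
n^2_{4,2}=848,\quad n^3_{4,2}=-n^3_{4,1}=24 .
\]
Put $y=-q$. The coefficient of $t^4$ in $\PT_2$ is $24y^{-2}-848y^{-1}+\cdots$. The first terms of $\log\Pi_2$ with $r<0$ come from $J=-2$ and $J=-\chi(X)=168$; they are $t^4(4y^{-4}-168y^{-3})$. Omitting $t^2$ and powers beyond $t^4$, we find
\begin{multline*}
y^{-2}L_2=(6+32y+\cdots)+t\,(2560+\cdots)\\
+t^3(2560y^{-2}+\cdots)+t^4(32y^{-3}+\cdots)+\cdots .
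\end{multline*}
The Beauville involution of the Hilbert square of a quartic acts on exponents by
\[
(b,n)\mapsto(3b+4n,\,-2b-3n).
\]
It exchanges $t$ with $t^3y^{-2}$, and $y$ with $t^4y^{-3}$. In both cases the coefficients agree.

\end{document}
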